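\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.0in]{geometry}

\newcommand\ep{\varepsilon}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\renewcommand\P{{\mathbf P}}
\newcommand\E{{\mathbf E}}
\newcommand\CA{{\mathcal A}}
\newcommand\CF{{\mathcal F}}
\newcommand\CS{{\mathcal S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Double roots of random polynomials: exponential rates and Lehmer's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a random polynomial of degree $n$ with iid bounded integer coefficients, and let $p_n$ be the probability that it has a double root which is neither zero nor a root of unity. We show that the size of $p_n$ is governed by Lehmer's constant $M_0$, the infimum of the Mahler measures larger than one. For coefficients uniform on $\{\pm1,\dots,\pm N\}$, we prove unconditionally that $p_n^{1/n}$ tends to $M_0^{-2}$ as $n$ and then $N$ tend to infinity. For the probability of two non-cyclotomic factors, the limit is $M_0^{-1}$.

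For coefficients uniform on $\{-1,0,1\}$, we show that $p_n$ is exponentially small if and only if Lehmer's conjecture is true. For Bernoulli coefficients, an exponential bound for real double roots other than $\pm1$ follows from Lehmer's conjecture, and it implies that Salem numbers are bounded away from $1$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a non-constant, integer-valued random variable $\xi$ with $|\xi|\le N$. Take independent copies $\xi_0,\xi_1,\dots$ of $\xi$ and form the Kac polynomial
$$P_n(x):=\sum_{i=0}^n\xi_ix^i .$$
Following \cite{DNV}, we say that $\xi$ has \emph{type I} with parameter $N$ if it is uniform on $\{\pm1,\dots,\pm N\}$. The Bernoulli case is $N=1$. Another classical choice, due to Bloch and P\'olya \cite{BP}, is the uniform distribution on $\{-1,0,1\}$.

\subsection{Double roots of random polynomials}
In their work on the expected number of real roots, Do, Nguyen and Vu \cite{DNV} proved for type I variables that
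\begin{equation}\label{eqn:DNV}
\P(P_n\text{ has a real double root})=p_{\pm1}+n^{-\omega(1)},
\end{equation}
where $p_{\pm1}=O(n^{-2})$ is the probability of a double root at $1$ or $-1$. At about the same time, Peled, Sen and Zeitouni \cite{PSZ} considered complex roots. For coefficients in $\{-1,0,1\}$ with atoms smaller than $1/\sqrt3$, they showed that the points $0,\pm1$ account for the double root probability up to $o(n^{-2})$. Feldheim and Sen \cite{FS} obtained the same conclusion for bounded integer coefficients with atoms at most $1/2$.

A double root gives a repeated factor, so the question is also part of the irreducibility problem; see Konyagin \cite{Kon} and Bary-Soroker, Koukoulopoulos and Kozma \cite{BKK}. Under the Riemann hypothesis for Dedekind zeta functions, Breuillard and Varj\'u \cite{BV1} gave a stretched exponential bound for the probability of two non-cyclotomic factors. Recently Kogler \cite{Kog} proved unconditionally that most $0,1$ polynomials with constant term $1$ are irreducible. His argument includes a nearly exponential bound for reciprocal non-cyclotomic factors.

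Once $0$ and the roots of unity are set aside, these results are upper bounds. They leave open how large the remaining probability really is. Is it exponentially small in $n$, and if so, at what rate? We show that this question is a form of Lehmer's problem.

\subsection{The role of Lehmer's problem}
The Mahler measure of $f=a\prod_i(x-\alpha_i)$ is
$$M(f):=|a|\prod_i\max(1,|\alpha_i|)=\exp\int_0^1\log|f(e^{2\pi it})|\,dt,$$
and we write $m(f):=\log M(f)$. For an algebraic number $\alpha$, let $f_\alpha\in\Z[x]$ be its primitive minimal polynomial, and put $m(\alpha):=m(f_\alpha)$.

\begin{definition}[Nontrivial roots]
An algebraic number is \emph{nontrivial} if it is neither $0$ nor a root of unity. We set
\begin{align*}
p_n&:=\P(P_n\text{ has a nontrivial double root}),\\
r_n&:=\P(f_\alpha f_\beta\text{ divides }P_n\text{ for some nontrivial }\alpha,\beta).
\end{align*}
We allow $\alpha=\beta$, so $p_n\le r_n$. The zero polynomial belongs to both events.
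\end{definition}

Let $\ell(d)$ be the least value of $m(\alpha)$ over nontrivial $\alpha$ of degree at most $d$. It is positive by the theorems of Kronecker and Northcott. Put $M_0:=\inf_d e^{\ell(d)}$. Lehmer's conjecture, which goes back to 1933 \cite{Le}, asserts that $M_0>1$. Its strong form says that $M_0$ is Lehmer's number $1.17628\ldots$. The best general estimate is, up to the constant, that of Dobrowolski \cite{Dob}:
\begin{equation}\label{eqn:Dob}
\ell(d)\ge c\,(\log\log d/\log d)^3\qquad(d\ge3).
\end{equation}

Our main theorem holds whatever the value of $M_0$ may be.

\begin{theorem}[Main result: Lehmer's constant as a rate]\label{theorem:main}
For every $\ep>0$ there is $N_0$ with the following property. If $\xi$ has type I with parameter $N\ge N_0$, then for all sufficiently large $n$,
$$\big|p_n^{1/n}-M_0^{-2}\big|\le\ep\qquad\text{and}\qquad\big|r_n^{1/n}-M_0^{-1}\big|\le\ep .$$
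\end{theorem}

For a fixed distribution, we compare the two problems degree by degree.

\begin{theorem}[Fixed distributions]\label{theorem:fixed}
There are $c,C>0$, depending only on $\xi$, such that for all large $n$,
$$p_n\le r_n\le C\exp\big(-cn\,\ell(n)\big).$$
If $\xi$ is symmetric and $\P(\xi=0)>0$, then also
$$p_n\ge\exp\big(-Cn\,\ell(n/\log^4n)\big).$$
\end{theorem}

In particular, in the Bloch--P\'olya model, improving the order of the exponent supplied by \eqref{eqn:Dob} would improve \eqref{eqn:Dob} itself. At the exponential scale we get an equivalence.

\begin{corollary}[Main application: a probabilistic form of Lehmer's conjecture]\label{cor:Lehmer}
The following are equivalent.
\begin{enumerate}[(a)]
\item Lehmer's conjecture is true.
\item For every $\xi$ there is $c>0$ such that $r_n=O(e^{-cn})$.
\item For $\xi$ uniform on $\{-1,0,1\}$ there is $c>0$ such that $p_n=O(e^{-cn})$.
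\item There is $c>0$ such that $p_n=O_N(e^{-cn})$ for every type I variable.
\end{enumerate}
\end{corollary}

We now return to \eqref{eqn:DNV}. Its error term is at most
$$q_n:=\P(P_n\text{ has a real double root other than }\pm1).$$
A \emph{Salem number} is a real algebraic integer $\beta>1$ whose other conjugates lie in the closed unit disk, at least one of them on the circle. Whether Salem numbers are bounded away from $1$ is a well-known open case of Lehmer's problem \cite{Sm2}.

\begin{theorem}[Real double roots]\label{theorem:real}
Let $\xi$ have type I with any fixed parameter $N\ge1$.
\begin{enumerate}[(i)]
\item Lehmer's conjecture implies $q_n=O(e^{-cn})$ for some $c>0$. In the Bernoulli case, its strong form implies $q_n=O(0.81^n)$.
\item If $q_n=O(e^{-cn})$ for some $c>0$, then Salem numbers are bounded away from $1$.
\end{enumerate}
\end{theorem}

We do not decide Lehmer's conjecture. For a single type I variable, our converse gives only its Salem case.

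\begin{remark}
The closest earlier result of this kind is due to Breuillard and Varj\'u \cite{BV2}. They showed that, for Bernoulli coefficients and one fixed $\alpha$, the entropy rate of $P_n(\alpha)$ is comparable to $\min(1,m(\alpha))$. They also found reformulations of Lehmer's conjecture in terms of growth \cite{BV2,BV3}. Our problem concerns the single value $P_n(\alpha)=0$, which need not be a typical one, and it involves all $\alpha$ at once. The use of the box principle to construct a multiple of small height from a polynomial of small measure goes back to Pathiaux \cite{Pa} and Mignotte \cite{Mi}.
\end{remark}

Section \ref{section:precise} gives more detailed statements, which are proved in Sections \ref{section:strategy}--\ref{section:Salem}. The results above are deduced in Section \ref{section:application}. A covering estimate is left to the appendix.

\section{More precise statements}\label{section:precise}

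Let $\CA$ be any nonempty set of nontrivial algebraic numbers. Write $p_n(\CA)$ for the probability that $P_n$ has a double root in $\CA$, and put
$$m(\CA):=\inf_{\alpha\in\CA}m(\alpha),\qquad m_n(\CA):=\min\Big(1,\inf_{\alpha\in\CA,\ \deg\alpha\le n}m(\alpha)\Big).$$

\begin{theorem}[Exact rates]\label{theorem:exact}
Let $\ep>0$, and let $\xi$ have type I with parameter $N\ge N_0(\CA,\ep)$. For all sufficiently large $n$,
$$\Big|\frac1n\log p_n(\CA)+2m(\CA)\Big|\le\ep\qquad\text{and}\qquad\Big|\frac1n\log r_n+\log M_0\Big|\le\ep .$$
\end{theorem}

This gives a numerical rate whenever Lehmer's problem has been solved for $\CA$. For example, for the nontrivial $\alpha$ not conjugate to $1/\alpha$, Smyth's theorem \cite{Sm1} gives $2m(\CA)=2\log1.3247\ldots$.

The theorem also says which double roots occur. Apply it to $\CA=\{\alpha:m(\alpha)\ge\log M_0+\delta\}$ and to the set of all nontrivial numbers, with $N$ large in terms of $\delta>0$. It follows that, conditionally on $P_n$ having nontrivial double roots, all of them have measure less than $e^\delta M_0$ with probability $1-o(1)$.

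\begin{theorem}[Two-sided bounds]\label{theorem:twosided}
There are $c,C>0$ depending only on $\xi$ such that, for $n\ge2$,
$$p_n(\CA)\le Ce^{-cn\,m_n(\CA)},\qquad r_n\le Ce^{-cn\,\ell(n)}.$$
If $\xi$ is symmetric and $\P(\xi=0)>0$, then for every nontrivial $\alpha$,
\begin{equation}\label{eqn:lower}
\P(f_\alpha^2\mid P_n)\ge\exp\big(-Cn\,m(\alpha)-C\deg(\alpha)\log n\big).
\end{equation}
\end{theorem}

Here and below, $F\mid P_n$ is the event that $F$ divides $P_n$.

\begin{theorem}[Double roots at Salem numbers]\label{theorem:Salem}
Let $\xi$ have type I with parameter $N\ge 1$, and let $\eta>0$. There is $\ep_0=\ep_0(N,\eta)>0$ such that every Salem number $\beta<e^{\ep_0}$ satisfies $\P(f_\beta^2\mid P_n)\ge e^{-\eta n}$ for infinitely many $n$.
\end{theorem}

\section{The general strategy and the proofs of Theorems \ref{theorem:exact} and \ref{theorem:twosided}}\label{section:strategy}

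The plan is to show that only $e^{o(n)}$ polynomials can occur as a repeated factor. A union bound then costs nothing at the exponential scale, and it remains to study one divisor at a time.

\begin{lemma}[Few candidates]\label{lemma:count}
The number of nonzero $f\in\Z[x]$ with $\deg f\le n$ and $M(f)\le n^{1/3}$ is $\exp(O(n/\log n))$.
\end{lemma}

The bound $T^{(1+o(1))n}$ of Dubickas and Konyagin \cite{DK} for polynomials of measure at most $T$ would not suffice here.

\begin{lemma}[One divisor, upper bounds]\label{lemma:upper}
Let $F\in\Z[x]$ be primitive of degree $d\ge1$.
\begin{enumerate}[(i)]
\item There is $c=c(\xi)>0$ such that $\P(F\mid P_n)\le e^{-cn\min(1,m(F))}$. If $d\le n$, then also $\P(F\mid P_n)\le e^{-cd}$.
\item Let $u\ge0$ and $\ep>0$. If $\xi$ has type I with $N\ge N_0(u,\ep)$ and $m(F)\ge u$, then $\P(F\mid P_n)\le e^{-(u-\ep)(n+1)}$.
\end{enumerate}
\end{lemma}

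\begin{lemma}[One divisor, lower bound]\label{lemma:lower}
Fix $F\in\Z[x]$ with $F(0)\ne0$, and $\ep>0$. If $\xi$ has type I with $N\ge N_0(F,\ep)$, then $\P(F\mid P_n)\ge e^{-(m(F)+\ep)n}$ for all large $n$.
\end{lemma}

These lemmas and \eqref{eqn:lower} are proved in the next two sections.

A nonzero $P_n$ satisfies $M(P_n)\le\|P_n\|_2\le N\sqrt{n+1}$. The measure is multiplicative, and it is at least $1$ on nonzero integer polynomials. So if $f_\alpha f_\beta\mid P_n\neq0$ and $n$ is large, one of $f_\alpha,f_\beta$ has measure at most $n^{1/3}$. Let $\CF(\CA)$ be the set of $f_\alpha$, $\alpha\in\CA$, of degree at most $n$ and measure at most $n^{1/3}$. Write $\CF$ for this set when $\CA$ consists of all nontrivial numbers. Then
\begin{equation}\label{eqn:union}
p_n(\CA)\le\P(P_n=0)+\sum_{f\in\CF(\CA)}\P(f^2\mid P_n),\qquad
r_n\le\P(P_n=0)+\sum_{f\in\CF}\P(f\mid P_n).
\end{equation}

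\begin{proof}[Proof of the upper bounds in Theorem \ref{theorem:twosided}]
The term $\P(P_n=0)$ is exponentially small, so it suffices to bound $\sum_{f\in\CF(\CA)}\P(f\mid P_n)$. By Lemmas \ref{lemma:count} and \ref{lemma:upper}(i), the terms with $m(f)\ge1$ contribute at most $e^{o(n)-cn}$.

By Lemma \ref{lemma:count} again, there are $e^{o(d)}$ polynomials of degree $d$ with $m(f)<1$. For these we use the geometric mean of the two bounds in Lemma \ref{lemma:upper}(i). They contribute at most
$$\sum_{d\ge1}e^{o(d)-cd/2}\,e^{-cn\,m_n(\CA)/2}=O\big(e^{-cn\,m_n(\CA)/2}\big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:exact}]
Now $P_n\ne0$. The upper bounds follow from \eqref{eqn:union}, Lemma \ref{lemma:count}, and Lemma \ref{lemma:upper}(ii) with $u=2m(\CA)$ or $u=\log M_0$. For the lower bound on $p_n(\CA)$, choose $\alpha\in\CA$ with $m(\alpha)<m(\CA)+\ep/4$, and apply Lemma \ref{lemma:lower} to $f_\alpha^2$ with $\ep/2$.

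For $r_n$, choose a nontrivial $\alpha$ with $m(\alpha)<\log M_0+\ep/3$. By Lemma \ref{lemma:lower}, $f_\alpha\mid P_n$ with probability at least $M_0^{-n}e^{-2\ep n/3}$. We must discard the cases in which $P_n/f_\alpha$ has no nontrivial root. Such a quotient has measure equal to the modulus of its leading coefficient, hence at most $N$. By Lemma \ref{lemma:count}, these cases have total probability at most $e^{o(n)}(2N)^{-n}$, which is negligible for large $N$.
\end{proof}

\section{Proof of Lemma \ref{lemma:count}: counting polynomials of small measure}

Norms in this section refer to the normalized measure on the unit circle. We may assume that $n$ is large. The following fact is proved in Appendix \ref{appendix:cover}.

\begin{fact}\label{fact:cover}
The polynomials in Lemma \ref{lemma:count} can be divided into $\exp(O(n/\log n))$ clusters so that $\big\|\log|f/g|\big\|_1\le\frac1{20}\log n$ for $f,g$ in the same cluster.
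\end{fact}

We show that each cluster is small. In the spirit of Salem and Cantor \cite{Ca}, we combine integrality with a representation as a quotient of bounded analytic functions.

Fix a cluster and one of its members $g$. Let $G$ be the outer function with boundary modulus $|g|$ and $G(0)=M(g)$. For $f$ in the cluster, let $\phi_f$ be the outer function with boundary modulus $\min(1,|g/f|)$ and $\phi_f(0)>0$. Put $A_f:=\phi_ff/G$. This is an inner function times an outer function of modulus $\min(1,|f/g|)$. Hence
$$\|A_f\|_{H^\infty}\le1,\qquad\|\phi_f\|_{H^\infty}\le1,\qquad\phi_f(0)\ge n^{-1/20}.$$
Suppose that the coefficients of two members $f,h$ first differ at $x^j$, with $f_j>h_j$. Since $A_f\phi_h-A_h\phi_f=\phi_f\phi_h(f-h)/G$, its $j$-th Taylor coefficient satisfies
\begin{equation}\label{eqn:gap}
2\ \ge\ [x^j](A_f\phi_h-A_h\phi_f)\ \ge\ \gamma(f_j-h_j)\ \ge\ \gamma,\qquad\gamma:=n^{-13/30}.
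\end{equation}

Arrange the cluster in a tree whose vertices are the initial segments of the coefficient sequences. By \eqref{eqn:gap}, each vertex has at most $1+2/\gamma$ children. Give the leaves rank $0$. The rank of any other vertex is the largest rank of its children, increased by one if that rank occurs at least twice. Let $D$ be the rank of the root.

\begin{claim}
$D\le16\gamma^{-2}$.
\end{claim}

\begin{proof}
By induction on the rank, we can select $2^D$ members and arrange them as the leaves of a full binary tree of depth $D$ with the following property. At each internal node there is an index $j$ such that every $f$ in the left subtree and every $h$ in the right subtree first differ at $x^j$, with $f_j>h_j$.

Let $(A,\phi)$ be the average of $(A_f,\phi_f)$ over the leaves below the node. Write the averages over its left and right subtrees as $(A+a,\phi+b)$ and $(A-a,\phi-b)$. Averaging \eqref{eqn:gap} over $f$ and $h$ gives
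$$\gamma\le2[x^j](a\phi-Ab)\le2(\|a\|_2+\|b\|_2).$$
So $\|a\|_2^2+\|b\|_2^2\ge\gamma^2/8$. Along the path to a uniformly random leaf, the averages form a martingale in $H^2\oplus H^2$ of squared norm at most $2$. Its increments are orthogonal, so $D\gamma^2/8\le2$.
\end{proof}

Mark one child of largest rank at each vertex. A step to an unmarked child lowers the rank, so a path from the root has at most $D$ such steps. These steps determine the path. The cluster therefore has at most
$$\big(1+2(n+1)/\gamma\big)^D=\exp\big(O(n^{13/15}\log n)\big)$$
members. Together with Fact \ref{fact:cover}, this proves the lemma. \qed

\section{Proofs of Lemmas \ref{lemma:upper} and \ref{lemma:lower}: the probability of one divisor}

\subsection{Upper bounds}
Identify polynomials of degree at most $n$ with their coefficient vectors. Let $\Lambda\subset\Z^{n+1}$ be the lattice of multiples of $F$. By Gauss's lemma, it has the basis $b_j=x^jF$, $0\le j\le n-d$, and it contains all integer points of its real span.

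We start with discrete Gaussian coefficients, for which a standard lattice estimate applies. For $0<q<1$ put
$$\theta(q):=\sum_{j\in\Z}q^{j^2},\qquad\psi_q(u):=\log\theta(q)-\log\theta\big(q^{\exp(2u)}\big).$$
The function $\psi_q$ is increasing, with $\psi_q(0)=0$ and $\psi_q'(0)>0$. Also $\psi_q(u)\to u$ as $q\to1$, since $\theta(e^{-t})\sim\sqrt{\pi/t}$. Let $\P(\zeta=j)=q^{j^2}/\theta(q)$, and let $\Gamma$ be a vector of $n+1$ independent copies of $\zeta$.

\begin{claim}\label{claim:gauss}
For every $v\in\Z^{n+1}$, $\ \P(\Gamma\in v+\Lambda)\le\exp\big(-(n+1)\psi_q(m(F))\big)$.
\end{claim}

\begin{proof}
The Gram--Schmidt vector $b_j^*$ is $F$ times a monic real polynomial. Hence $\|b_j^*\|_2\ge M(b_j^*)\ge M(F)$, and
$$\Big\|v+\sum_jt_jb_j\Big\|_2^2\ge M(F)^2\sum_j(t_j+s_j)^2,$$
where $s_j$ depends only on $v$ and $t_{j+1},t_{j+2},\dots$. Poisson summation gives $\sum_{t\in\Z}w^{(t+s)^2}\le\theta(w)$ for $0<w<1$ and real $s$. Summing over $t_0,t_1,\dots$ in this order, and using $\theta\ge1$, we get
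$$\sum_{y\in v+\Lambda}q^{\|y\|_2^2}\le\theta\big(q^{M(F)^2}\big)^{n+1}.$$
Now divide by $\theta(q)^{n+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:upper}]
(i) We use a Fourier comparison as in \cite{KKS}. Write $\xi=a+b\xi'$ with $a,b\in\Z$, where $\xi'$ is integer-valued and the differences of its values generate $\Z$. The event $F\mid P_n$ is either empty or says that $(\xi_i')$ lies in one coset of $\Lambda$.

Let $\|t\|$ be the distance from $t$ to $\Z$. We have
$$|\E e^{2\pi it\xi'}|\le1-c\|t\|^2,\qquad\E e^{2\pi it\zeta}\ge1-2\pi^2\|t\|^2\,\E\zeta^2 .$$
So for a small enough $q=q(\xi)$,
\begin{equation}\label{eqn:dominate}
|\E e^{2\pi it\xi'}|\le\E e^{2\pi it\zeta}\qquad\text{for all }t.
\end{equation}
Express the indicator of the coset as an integral of characters over the annihilator of $\Lambda$ in $(\R/\Z)^{n+1}$. Taking expectations and using \eqref{eqn:dominate} gives
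\begin{equation}\label{eqn:compare}
\P(F\mid P_n)\le\P(\Gamma\in\Lambda)\le\exp\big(-(n+1)\psi_q(m(F))\big).
\end{equation}
As $\psi_q(u)\ge c\min(1,u)$, the first bound follows. For the second, once $\xi_d,\dots,\xi_n$ are fixed, at most one choice of $\xi_0,\dots,\xi_{d-1}$ gives a multiple of $F$.

(ii) Fix $q$ with $\psi_q(u)\ge u-\ep/2$. Let $U$ be independent of $\zeta$ and uniform on the integers of modulus at most $N+\sqrt N$. For large $N$ and all $|j|\le N$,
$$\P(U+\zeta=j)\ge\frac{\P(|\zeta|\le\sqrt N)}{2N+2\sqrt N+1}\ge e^{-\ep/2}\,\P(\xi=j).$$
At the cost of a factor $e^{\ep(n+1)/2}$, we may therefore replace the $\xi_i$ by copies of $U+\zeta$. Condition on the copies of $U$ and apply Claim \ref{claim:gauss}.
\end{proof}

\subsection{The lower bound for type I}
We use two classical results. Vaaler's theorem \cite{Va} says that every section of $[-\frac12,\frac12]^t$ by a linear subspace has volume at least $1$. Szeg\H{o}'s limit theorem \cite{GS} says that the Gram determinant $\Delta_k^2$ of $F,xF,\dots,x^{k-1}F$ satisfies $\Delta_k^{1/k}\to M(F)$.

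\begin{proof}[Proof of Lemma \ref{lemma:lower}]
Let $d=\deg F$, and let $L$ be the sum of the moduli of the coefficients of $F$. Let $t$ be $\lfloor N^{1/3}\rfloor$ or $\lfloor N^{1/3}\rfloor+1$, and put $k=t-d$. Let $V\subset\R^k$ be the symmetric convex body of real polynomials $Q$ of degree less than $k$ for which all coefficients of $FQ$ have modulus at most $N-L$. By Vaaler's theorem,
$$\operatorname{vol}V\ge\big(2(N-L)\big)^k/\Delta_k .$$

For $k\ge d$, each of the $t$ coefficients of $FQ$ is a nonzero integral linear form in $Q$. Its maximum $a$ on $V$ is at least $(N-L)/L$, since $V$ contains $\frac{N-L}Lx^j$ for all $j<k$. Among the level sets of this form, the central one cuts out the largest section of $V$, by the Brunn--Minkowski inequality. Moreover, $V$ contains a double cone over that section with apexes at the levels $\pm a$. So the form has modulus at most $L$ on a fraction at most $kL/a$ of $V$.

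Since $tkL^2/(N-L)\to0$, all coefficients of $FQ$ exceed $L$ in modulus on at least half of $V$. Round such a $Q$ to a nearest integer vector. The coefficients of $FQ$ move by at most $L/2$, so they land in $\{\pm1,\dots,\pm N\}$. Each integer vector receives volume at most $1$. Therefore, as $N\to\infty$,
$$\P(F\mid P_{t-1})\ge\frac{(1-L/N)^k}{2(2N)^d\Delta_k}=\exp\big(-t\,(m(F)+o(1))\big).$$
Every large $n+1$ is a sum of copies of our two values of $t$. Cut $P_n$ into independent pieces of these lengths. If $F$ divides each piece, it divides $P_n$.
\end{proof}

\subsection{The lower bound for symmetric variables with an atom at zero}
The tool here is Borell's reverse hypercontractive inequality \cite{Bo}, in the form given in \cite[Section 3]{MORSS}. Let $(X_i,Y_i)$ be iid pairs of uniform signs with correlation $\rho\in(-1,1)$. If $S$ is a subset of the cube of density $\sigma$, then
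\begin{equation}\label{eqn:Borell}
\P(X\in S,\ Y\in S)\ge\sigma^{2/(1-|\rho|)}.
\end{equation}
The cited statement concerns $\rho\ge0$ and any two sets of density $\sigma$. For $\rho<0$, apply it to $S$ and $-S$.

\begin{proof}[Proof of \eqref{eqn:lower}]
Let $f=f_\alpha$ have leading coefficient $a>0$ and roots $\alpha_1,\dots,\alpha_d$. For $Q\in\Z[x]$ of degree at most $n$, the number $a^n\prod_iQ(\alpha_i)$ is an integer, and the same holds for $Q'$. So if all $Q(\alpha_i)$ and $Q'(\alpha_i)$ are smaller than $a^{-n/d}$ in modulus, then $f^2\mid Q$.

If the coefficients of $Q$ are bounded by $N$, then $Q(\alpha_i)$ and $Q'(\alpha_i)$ have modulus at most $N(n+1)^2\max(1,|\alpha_i|)^n$. Cut each of these $2d$ ranges into squares of side $a^{-n/d}/2$. This shows that such $Q$ occupy at most
$$W:=\big(5N(n+1)^2\big)^{4d}M(f)^{4n}$$
residue classes modulo $f^2$.

Put $\rho=2\P(\xi=0)-1\in(-1,1)$. We can write $\xi_i=a_i(X_i-Y_i)/2$, where the $a_i$ are iid, independent of $(X,Y)$, and distributed as $|\xi|$ conditioned on $\xi\ne0$. Condition on the $a_i$. There is a set $S$ of density at least $1/W$ on which $\sum_ia_iX_ix^i$ is constant modulo $f^2$. If $X,Y\in S$, then $f^2\mid P_n$. By \eqref{eqn:Borell}, this has probability at least $W^{-2/(1-|\rho|)}$.
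\end{proof}

\section{Proof of Theorem \ref{theorem:Salem}: double roots at Salem numbers}\label{section:Salem}

Taking differences creates zero coefficients, so the last argument does not apply to a fixed type I variable. Instead we choose most coefficients freely and use a sparse set of signs to keep the remainder modulo $f_\beta^2$ in a finite set. An argument with finite automata then cancels the remainder exactly.

\subsection{Notation}
Put $f=f_\beta$, $\lambda=1/\beta$ and $\ep=\log\beta$. The polynomial $f$ is monic and reciprocal, with $f(0)=1$. Its roots are $\beta$, $\lambda$, and a set $\mathcal C$ of points on the unit circle. No root is a root of unity. Neither is a quotient of two distinct roots, as one sees by applying an automorphism that sends one of them to $\beta$.

The parameters are chosen in the following order. First, $K\ge8$ is an integer with $8\log(2N)/K<\eta$. Next, $\ep$ is assumed small in terms of $K$ and $N$; in particular $\beta^{256K}\le2$. Finally, $B$ is a multiple of $256K$ which is large in terms of $K$, $N$ and $f$. The notation $o(1)$ refers to $B\to\infty$.

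For a real Laurent polynomial $w$, write $\dot w=xw'$ and set
\begin{align*}
\|w\|_\lambda&:=\max\big(\ep^{2/3}|w(\lambda)|,\ \ep^{5/3}|\dot w(\lambda)|\big),\\
\|w\|_{\mathcal C}&:=\max_{\alpha\in\mathcal C}\max\big(B^{-2/3}|w(\alpha)|,\ B^{-5/3}|\dot w(\alpha)|\big).
\end{align*}
Let $\|w\|$ be the larger of the two. It depends only on $w$ modulo $f^2$. All congruences between Laurent polynomials below are modulo $f^2$.

A \emph{block} is a real polynomial of degree less than $B$. If $W=\sum_ix^{iB}w_i$ with blocks $w_i$, we call $w_i$ block number $i$ of $W$. The reversal of a block $w$ is $w^*=x^{B-1}w(1/x)$. Directly from the definition,
\begin{equation}\label{eqn:shift}
\|x^{-B}w\|_{\mathcal C}\le2\|w\|_{\mathcal C}\ \text{ for all }w,\qquad\|w^*\|_{\mathcal C}\le2\|w\|_{\mathcal C}\ \text{ for blocks }w.
\end{equation}
\emph{Class $a$} is the set of exponents congruent to $a$ modulo $K$. A \emph{sign block on class $a$} has coefficients $\pm1$ on this class and $0$ elsewhere.

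\subsection{Controlling the remainder}
The next lemma combines the rounding method of Beck and Fiala \cite{BF} with error feedback, as in sigma-delta quantization.

\begin{lemma}[Steering]\label{lemma:steer}
Let $\|r\|\le13$ and $0\le a<K$. There is a sign block $c$ on class $a$ such that
$$\|x^{-B}(r+c)\|\le1\qquad\text{and}\qquad\|c^*\|\le2\|r\|+2 .$$
\end{lemma}

\begin{proof}
We begin with an interpolation estimate. Given a real Laurent polynomial $g$ and integers $t$ and $h\ge1$, let $u$ and $v$ be the values at $\lambda$ of $w=x^{-t}g$ and of $\dot w$. There is a polynomial $y$ supported on $\{t,t+K,\dots,t+(2h-1)K\}$, depending linearly on $g$, such that $g+y$ has a double zero at $\lambda$ and
\begin{equation}\label{eqn:interp}
\max_k|y_k|\le\frac{\beta^{2hK}}h\Big(2|u|+\frac{|v|}{hK}\Big).
\end{equation}
Indeed, let $y_k\lambda^{k-t}$ equal $-s_1/h$ on the first $h$ positions and $-s_2/h$ on the others. The conditions become $s_1+s_2=u$ and $uK(h-1)/2+s_2hK=v$, which give \eqref{eqn:interp}.

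{\bf Step 1: a real solution.} Consider the vectors $(\alpha^k)_k$ and $(k\alpha^k/B)_k$ for $\alpha\in\mathcal C$, where $k\in[0,B)$ runs over class $a$. The numbers $\alpha^K$ are distinct. So the Gram matrix of these vectors, divided by $B/K$, tends to an invertible block diagonal matrix. Also $r(\alpha)$ and $\dot r(\alpha)/B$ are $O(B^{2/3})$. Hence some block $y'$ on class $a$, with coefficients $O_{f,K}(B^{-1/3})$, makes $r+y'$ vanish doubly on $\mathcal C$. Taking real parts, we may assume that $y'$ is real.

For large $B$ we have $\|r+y'\|_\lambda\le14$. Apply \eqref{eqn:interp} to $g=r+y'$ with $t=a$ and $h=\lceil1/(K\ep)\rceil$. This gives a correction $y''$ of degree $O(1/\ep)$ with coefficients $O(K\ep^{1/3})$. Put $y=y'+y''$. Then $r+y$ has a double zero at $\lambda$, and
\begin{equation}\label{eqn:real}
\max_k|y_k|\le\tfrac12,\qquad\|r+y\|_{\mathcal C}=o(1),\qquad\|y^*\|_\lambda=o(1).
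\end{equation}

{\bf Step 2: rounding.} Split the positions of class $a$ in $[0,B)$ into consecutive groups of $256$, and process the groups from left to right. Suppose that the current values on group $i$ form a vector $z\in[-1,1]^{256}$, viewed as a polynomial supported on the group.

Consider the polytope of vectors in this cube with the same value and derivative at $\lambda$ as $z$. Each of its vertices has at most two coordinates different from $\pm1$. Choose a random vertex with mean $z$, and round those coordinates to $\pm1$ without bias. Let $e_i$ be the resulting sign vector minus $z$. It has conditional mean zero. At $\lambda$, it has the same value and derivative as a polynomial supported on the group with at most two coefficients, each of modulus at most $2$.

If the group is not the last, apply \eqref{eqn:interp} to $g=e_i$, with $h=128$ and $t$ the first position of the next group. Here $|u|\le8$ and $|v|\le2048K$, so the correction $\tilde e_i$ has coefficients of modulus at most $1/2$. Add it to the values of $y$ on the next group. They stay in $[-1,1]$, so the process can continue. For the last group put $\tilde e_i=0$. We end with a sign block
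$$c=y+R,\qquad R=\sum_i(e_i+\tilde e_i).$$

{\bf Step 3: the estimates.} As $\tilde e_i$ is linear in $e_i$, the terms of $R$ are martingale differences. The $i$-th term is supported on groups $i$ and $i+1$ and has coefficients bounded by $2$. Thus, for $\alpha\in\mathcal C$,
$$\E|R(\alpha)|^2=O(B),\quad\E|\dot R(\alpha)|^2=O(B^3),\quad\E|R^*(\lambda)|^2=O_K(\ep^{-1}),\quad\E|\lambda (R^*)'(\lambda)|^2=O_K(\ep^{-3}).$$
By Chebyshev's inequality and \eqref{eqn:real}, some outcome has $\|r+c\|_{\mathcal C}\le1/2$ and $\|c^*\|_\lambda\le1$.

At $\lambda$, the value and derivative of $r+c$ are those of the last $e_i$. So $\|x^{-B}(r+c)\|_\lambda=O_K(\ep^{2/3})\le1$. The remaining bounds follow from \eqref{eqn:shift} and $\|c\|_{\mathcal C}\le\|r\|+1/2$.
\end{proof}

\subsection{Cancelling the remainder}
Let $\CS$ be the set of classes modulo $f^2$ of those Laurent polynomials $s$ that have only negative exponents, integer coefficients of modulus at most $2N$, and $\|s\|\le1$. We call these classes \emph{states}. Their values and derivatives are bounded at every root of $f$, including $\beta$. They lie in the lattice $\Z[x^{\pm1}]/(f^2)=\Z[x]/(f^2)$. Hence $\CS$ is finite, say $\CS=\{s_0,\dots,s_{S-1}\}$, and it contains $0$.

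For $0\le a<K$, let $\sigma_a=x^a(1-x^B)/(1+x^K)$ be the alternating sign block on class $a$. This formula gives $\|\sigma_a\|\le1$. As $\sigma_a^*=-\sigma_{K-1-a}$, also $\|\sigma_a^*\|\le1$.

For $s\in\CS$ and $a\in\{1,2,3\}$, fix a block $c_a(s)$ given by Lemma \ref{lemma:steer} with $r=s-\sigma_a$. Then $\|c_a(s)^*\|\le6$, and
$$\varphi_a(s):=x^{-B}\big(s+c_a(s)-\sigma_a\big)\in\CS .$$
For a word $u$ in the letters $1,2,3$, let $\varphi_u$ apply these maps from left to right. Write the successive blocks $c_a(\cdot)-\sigma_a$ one after another to obtain a polynomial $X_u(s)$. Then
\begin{equation}\label{eqn:wire}
s+X_u(s)\equiv x^{|u|B}\varphi_u(s).
\end{equation}

As is customary in automata theory, choose a nonempty word $v$ whose image $I=\varphi_v(\CS)$ is as small as possible. Let $l$ be its length. Every word $u$ ending in $v$ permutes $I$, because $\varphi_u(I)=\varphi_{vu}(\CS)$ is contained in $I$ and cannot be smaller. Obtain $v'$ and $v''$ from $v$ by applying the substitution $1\to2\to3\to1$ once and twice. At each place, the words $v,v',v''$ have three different letters.

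Let $T$ be a positive multiple of $l(S!)^2$. For $0\le j<S$ define
$$u_j=(v')^jv,\qquad\hat u_j=u_j\big((v'')^jv\big)^{T/((j+1)l)}.$$
The last exponent is a multiple of $S!$. So $\varphi_{\hat u_j}=\varphi_{u_j}$, while $|\hat u_j|=|u_j|+T$. By \eqref{eqn:wire},
\begin{equation}\label{eqn:Z}
Z_j:=x^{-TB}X_{\hat u_j}(s_j)-X_{u_j}(s_j)\ \equiv\ s_j-x^{-TB}s_j .
\end{equation}
Let $Z_j^+$ be the part of $Z_j$ with nonnegative exponents.

We next build one sign pattern that can absorb any of the $Z_j^+$. Put $\sigma=\sigma_1+\sigma_2+\sigma_3$, and define a polynomial $\Omega$ with blocks numbered $0,\dots,T-1$ as follows. For $0\le i<S$ and $0\le t<l$, let $a,a',a''$ be the $(t+1)$-st letters of $v,v',v''$. Block number $il+t$ of $X_{u_i}(s_i)$ has the form $c-\sigma_a$, where $c$ is a sign block on class $a$. The same block of $\Omega$ is defined to be
$$c-\sigma_{a'}+\sigma_{a''}.$$
The remaining blocks of $\Omega$ equal $\sigma$. Every block $w$ of $\Omega$ has $\|w^*\|\le8$.

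\begin{claim}\label{claim:absorb}
For every $j$, each block $0,\dots,T-1$ of $\Omega+Z_j^+$ has coefficients $\pm1$ on classes $1,2,3$ and $0$ elsewhere. The same holds for the sum of $\sigma$ and any block $-T,\dots,-1$ of $Z_j$.
\end{claim}

\begin{proof}
The blocks $-T,\dots,-1$ of $Z_j$ have the form $c_a(\cdot)-\sigma_a$, which gives the second assertion.

The polynomial $Z_j^+$ occupies the first $(j+1)l$ blocks. There the two terms of \eqref{eqn:Z} follow the words $(v'')^jv$ and $(v')^jv$. Consider block $il+t$. If $i<j$, it equals $(c''-\sigma_{a''})-(c'-\sigma_{a'})$, where $c',c''$ are sign blocks on classes $a',a''$. Adding the block of $\Omega$ gives $c-c'+c''$.

If $i=j$, it equals $\hat c-c$, where $c$ is the block used in the definition of $\Omega$ and $\hat c$ is a sign block on class $a$. The sum is then $\hat c-\sigma_{a'}+\sigma_{a''}$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{theorem:Salem}}
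Write $\overline W(x)=x^{-1}W(1/x)$. This reflection exchanges negative and nonnegative exponents, and it sends classes $1,2,3$ to $-2,-3,-4$. It preserves divisibility by $f^2$, since $f$ is reciprocal.

Call the $K-7$ classes other than $0,1,2,3,-2,-3,-4$ \emph{free}. A block $w$ is \emph{admissible} if $\|w\|\le1$ and its coefficients lie in $\{\pm1,\dots,\pm N\}$ on the free classes and vanish elsewhere. With iid type I coefficients on the free classes, Chebyshev's inequality gives
$$\P(\|w\|>1)=O(N^2\ep^{1/3})+o(1)\le\tfrac12 .$$
So there are at least $\frac12(2N)^{B(1-7/K)}$ admissible blocks.

Given admissible blocks $w_0,\dots,w_{T-1}$, we build a polynomial $A$ with $T$ blocks, starting from the state $0$. Let $\omega_i$ be block $i$ of $x^{TB}\overline\Omega$. It is the reversal of a block of $\Omega$. If the current state is $s$, put $r=s-\sigma-\omega_i+w_i$. Then $\|r\|\le1+3+8+1=13$, and Lemma \ref{lemma:steer} gives a sign block $c_i$ on class $0$. We take
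$$-\sigma-\omega_i+w_i+c_i$$
as block $i$ of $A$, and $x^{-B}(r+c_i)\in\CS$ as the next state.

At the end $A\equiv x^{TB}s_j$ for some $j$. Fix a value of $j$ that occurs for at least a fraction $1/S$ of the choices. Take any four polynomials $A_1,A_1',A_2,A_2'$ with this value, and set
$$U_k=x^{-2TB}A_k-x^{-TB}A_k'+Z_j\quad(k=1,2),\qquad P=U_1+\overline{U_2}.$$
By \eqref{eqn:Z}, $U_k\equiv0$. Hence $f^2$ divides $P$.

We check that the coefficients of $P$, whose exponents run over $[-2TB,2TB)$, all lie in $\{\pm1,\dots,\pm N\}$. By symmetry we need only consider negative exponents. The blocks $-2T,\dots,-T-1$ are those of $A_1$. In the blocks $-T,\dots,-1$, class $0$ and the free classes carry the coefficients of $-A_1'$. Classes $1,2,3$ carry $\sigma$ plus a block of $Z_j$. Classes $-2,-3,-4$ carry $\overline{\Omega+Z_j^+}$. In the last two cases Claim \ref{claim:absorb} shows that the coefficients are $\pm1$.

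All $4T$ admissible blocks can be read off from $P$. Therefore, for $n+1=4TB$,
$$\P(f^2\mid P_n)\ge S^{-4}\,2^{-4T}(2N)^{-28TB/K}\ge S^{-4}(2N)^{-8(n+1)/K}.$$
The number $S$ does not depend on $T$. Letting $T\to\infty$ completes the proof. \qed

\section{Application: proofs of the results in the introduction}\label{section:application}

Theorem \ref{theorem:main} follows from Theorem \ref{theorem:exact}, with $\CA$ the set of all nontrivial numbers.

The upper bound in Theorem \ref{theorem:fixed} is part of Theorem \ref{theorem:twosided}. For the lower bound, let $d=n/\log^4n$ and apply \eqref{eqn:lower} to a number attaining $\ell(d)$. By \eqref{eqn:Dob}, $d\log n=O(n\,\ell(d))$.

\begin{proof}[Proof of Corollary \ref{cor:Lehmer}]
The upper bound in Theorem \ref{theorem:fixed} shows that (a) implies (b), and (b) clearly implies (c). If (a) fails, then $\ell(d)\to0$, and the lower bound gives $p_n\ge e^{-o(n)}$. So (c) implies (a).

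If (a) holds, Theorem \ref{theorem:main} gives one value of $c$ for all large $N$, and (b) covers the finitely many others. This is (d). Conversely, (d) and Theorem \ref{theorem:main} give $M_0^{-2}\le e^{-c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:real}]
Part (ii) follows from Theorem \ref{theorem:Salem} with $\eta=c/2$. Since $q_n\le p_n$, the first assertion of (i) follows from Corollary \ref{cor:Lehmer}.

In the Bernoulli case, the left side of \eqref{eqn:dominate} is $|\cos\pi t|\le1-\frac12\sin^2\pi t$. By Jacobi's triple product, the right side is
$$\prod_{j\ge1}(1-a_j\sin^2\pi t),\qquad a_j=\frac{4q^{2j-1}}{(1+q^{2j-1})^2}.$$
For $q=0.16$ we have $\sum_ja_j<0.493$, so \eqref{eqn:dominate} holds. If $M_0=1.17628\ldots$, then $M_0^4>1.914$ and
$$e^{-\psi_q(2\log M_0)}=\frac{\theta(q^{M_0^4})}{\theta(q)}<\frac{1.061}{1.321}<0.804 .$$
The bound now follows from \eqref{eqn:union}, \eqref{eqn:compare} and Lemma \ref{lemma:count}.
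\end{proof}

\appendix

\section{Proof of Fact \ref{fact:cover}}\label{appendix:cover}

Let $u(z)=\log|1-z|$ on the unit circle. Reflect the roots of $f$ that lie outside the disk into it. For $|z|=1$, this writes $\log|f(z)|-m(f)$ as a sum of at most $n$ terms $\log|1-w\bar z|$ with $|w|\le1$. Each term is the convolution of $u$ with the harmonic measure seen from $w$. Hence
$$\log|f|=m(f)+u*\mu_f,$$
where $\mu_f$ is a positive measure of mass at most $n$.

The second differences of $u$ with step $h$ have $L^1$ norm $O(h)$. Indeed, at an angle $|t|\ge2h$ they are $O(h^2/t^2)$, and for $|t|<2h$ they equal $\log|1-h^2/t^2|+O(1)$. By Jackson's theorem in $L^1$ \cite[Chapter 7]{DL}, there are real trigonometric polynomials $\tau_i$ of degree at most $2^i$ with $\|u-\tau_i\|_1=O(2^{-i})$. Put $\tau_{-1}=0$.

Fix $J\ge1$. For $0\le i\le J$, the function $(\tau_i-\tau_{i-1})*\mu_f$ lies in an $L^1$ ball of radius $O(n2^{-i})$ in a space of dimension $2^{i+1}+1$. By comparing volumes, we can cover this ball by $\exp(O(2^i(J-i+1)))$ balls of radius $n2^{i-2J}$. Choose one ball for each $i$. There are $\exp(O(2^J))$ choices, and each determines $u*\mu_f$ up to $O(n2^{-J})$ in $L^1$.

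Take $2^J$ comparable to $Cn/\log n$ with $C$ a large constant, and also specify $m(f)\in[0,\log n]$ to within $1$. This gives the required clusters. \qed

\end{document}
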